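\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The lonely runner conjecture reduces to speeds of size $(\log k)^{O(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the lonely runner conjecture first fails for $k+1$ runners, then the speeds of every counterexample with that many runners are at most $\exp(O(k\log\log k))$, once divided by their greatest common divisor. The recent proofs for eight to fifteen runners all rest on a bound of this kind, and the earlier general bounds have the form $\exp(O(k\log k))$. The argument combines the reverse Minkowski theorem with a plank lemma for sections of a cube, and uses no computer. The gain is asymptotic, and we do not settle the case of sixteen runners.
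\end{abstract}

\section{Introduction}

The lonely runner conjecture is a problem in Diophantine approximation going back to Wills~\cite{Wills} and Cusick~\cite{Cusick}. It owes its name to the following description~\cite{Bienia}. If $k+1$ runners leave the same point of a circular track of length $1$ with different constant speeds, then each of them is at some moment at distance at least $1/(k+1)$ from all the others. Write $\|x\|$ for the distance from a real $x$ to $\Z$, and for a tuple $v=(v_1,\ldots,v_k)$ of nonzero integers let
\[
\kappa(v)=\max_{t\in\R}\ \min_{i}\|tv_i\|.
\]
After the standard reductions, the conjecture takes the following form.

\begin{conjecture}[Lonely Runner Conjecture]
Every tuple $v$ of $k\ge1$ nonzero integers satisfies $\kappa(v)\ge\frac1{k+1}$.
\end{conjecture}

We call $v$ \emph{primitive} if its entries are positive and have greatest common divisor $1$. Changing signs and dividing by a common factor do not affect $\kappa$, so only primitive tuples matter.

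The cases $k\le6$ were completed by Barajas and Serra~\cite{BS}, and the survey~\cite{PS} gives their history. Rosenfeld proved the case $k=7$~\cite{R8} and then $k=8$~\cite{R9}. Trakulthongchai treated $k=8$ and $k=9$~\cite{T}, Sungkawichai and Trakulthongchai reached $k=12$~\cite{ST}, and Allikvere reached $k=14$~\cite{A}. For arbitrary $k$, the union bound gives $\kappa(v)\ge1/(2k)$. Bedert improved this to $1/(2k)+k^{-5/3-o(1)}$~\cite{Bedert}, and a recent preprint of Hu and Jing obtains $(1+c)/(2k)$ for an absolute constant $c>0$ (as reported in~\cite{Beker}).

All the proofs for $7\le k\le14$ follow the plan of~\cite{R8}. A theorem bounds the speeds of a minimal counterexample, and a computation shows that their product has too many prime factors. The first such theorem is due to Tao, with the bound $k^{O(k^2)}$~\cite{Tao}. Giri and Kravitz obtained roughly $k^{5k/2}$~\cite{GK}, and Malikiosis, Santos and Schymura obtained $\binom{k+1}{2}^{k-1}$~\cite{MSS}. Allikvere sharpened the resulting bound on the product, lowering its logarithm from about $810$ to about $415$ for $k=14$~\cite{A}. To our knowledge, no bound of the form $k^{o(k)}$ on the speeds was known. We prove one.

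\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge3$, and suppose that the lonely runner conjecture holds for fewer than $k$ speeds. Then every primitive $k$-tuple $v$ with $\max_iv_i>(\log k)^{Ck}$ satisfies
\[
\kappa(v)>\frac1{k+1}.
\]
\end{theorem}

The inequality is strict, so the bound also applies to tight instances. We stress that Theorem~\ref{thm:main} does not prove the conjecture for a new number of runners: the record remains fifteen. It improves the reduction behind these proofs, and it does so only for large $k$.

Theorem~\ref{thm:main} follows from the case $\theta=1$ of the next statement, which is explicit and also covers weakened forms of the conjecture.\begin{theorem}\label{thm:general}
Let $k\ge2$ and $\frac12\le\theta\le1$. Suppose that
\begin{equation}\label{eq:hyp}
\kappa(u)\ge\frac{\theta}{m+1}\quad\text{for every tuple $u$ of $m$ nonzero integers with }1\le m<k.
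\end{equation}
Then every primitive $k$-tuple $v$ with $\kappa(v)\le\frac{\theta}{k+1}$ satisfies
\[
\max_i v_i\le\bigl(15\log_2(4k)\bigr)^{77k}.
\]
\end{theorem}

The earlier proofs find a good point in a subtorus by using the smaller cases, and then approximate it by an actual position of the runners. The approximation has precision a negative power of $k$ in every coordinate, which explains the factor $k^{O(1)}$ per runner. We ask for such precision only on a set of runners chosen by a minimization. The smaller cases take care of this set. The minimization guarantees that each remaining runner has room to move, and a plank lemma moves all of them away from the origin at once. In a counterexample, few runners can therefore remain. We repeat this until none is left, paying on average a power of $\log k$ per runner.

Throughout, $[k]=\{1,\ldots,k\}$, $\log$ is the natural logarithm, $|\cdot|$ is the Euclidean norm, and $e_1,\ldots,e_k$ is the standard basis of $\R^k$. We fix $k\ge2$ and set
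\[
L=\log_2(4k),\qquad \lambda=6L^{3/2},\qquad K=600L^3,\qquad W=12\lambda K=43200L^{9/2}.
\]
Note that $L\ge3$ and $L\ge2+\log k$.

\section{Lattices that contain the vector of speeds}

Fix a primitive $k$-tuple $v$. Lattices and sublattices may have any rank, and the determinant of a lattice is its covolume in its linear span. A \emph{weight} is a vector $w\in[1,\infty)^k$, and $D_w$ is the diagonal matrix with diagonal $w$. The \emph{cost} of $w$ is
\[
h(w)=\min\bigl\{\log\det(D_w\Gamma):\ \Gamma\text{ is a sublattice of }\Z^k\text{ with }v\in\Gamma\bigr\}.
\]
A lattice $\Gamma$ that attains the minimum is \emph{optimal for $w$}. Informally, $1/w_i$ is the precision with which we follow the $i$th runner. Selecting a sublattice of least determinant is a standard device, used for instance in~\cite{RS}.

Suppose that $\Gamma$ has rank $d$, and let $\Delta_I\in\Z$ be the $d\times d$ minors of a basis of $\Gamma$. The Cauchy--Binet formula gives
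\begin{equation}\label{eq:CB}
\det(D_w\Gamma)^2=\sum_{I\subseteq[k],\ |I|=d}\Delta_I^2\prod_{i\in I}w_i^2 .
\end{equation}
Comparison with $\Gamma=\Z^k$ shows that, on a bounded set of weights, only finitely many families $(\Delta_I)$ compete for the minimum. Hence the minimum exists and $h$ is continuous. Also $h(1,\ldots,1)=0$.

\begin{lemma}\label{lem:cost}
Let $w$ and $w'$ be weights.
\begin{enumerate}
\item[(a)] If $w_i\le w'_i$ for all $i$, then $h(w)\le h(w')\le h(w)+\sum_i\log(w'_i/w_i)$.
\item[(b)] If $\gamma\ge1$, then $h(w_1^\gamma,\ldots,w_k^\gamma)\le\gamma h(w)$.
\item[(c)] For fixed $\Gamma$, the derivative of $\log\det(D_w\Gamma)$ with respect to $\log w_i$ is $P_{ii}$, where $P$ is the orthogonal projection onto the span of $D_w\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds term by term in \eqref{eq:CB}. For (b), put $z_I=\prod_{i\in I}w_i^2$. Since the $\Delta_I$ are integers,
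\[
\sum_I\Delta_I^2z_I^\gamma\le\sum_I(\Delta_I^2z_I)^\gamma\le\Bigl(\sum_I\Delta_I^2z_I\Bigr)^\gamma .
\]
For (c), let $X$ be $D_w$ times a fixed basis matrix of $\Gamma$, and let $X_i$ be its $i$th row. We differentiate $\frac12\log\det(X^TX)$, where $X^TX=\sum_jX_j^TX_j$. By Jacobi's formula, the derivative is $X_i(X^TX)^{-1}X_i^T=P_{ii}$.
\end{proof}

The only deep result that we use is the reverse Minkowski theorem of Regev and Stephens-Davidowitz.

\begin{theorem}[{\cite[Theorem 1.2]{RS}}]\label{thm:RM}
Let $\mathcal L\subset\R^n$ be a lattice all of whose sublattices have determinant at least $1$. Then, for every $\sigma\ge10(\log n+2)$,
\[
\sum_{m\in\mathcal L}e^{-\pi\sigma^2|m|^2}\le\frac32 .
\]
\end{theorem}

We deduce that the runners come close to every point in the span of an optimal lattice. The second half of the proof is the usual tail estimate for discrete Gaussians, which goes back to Banaszczyk~\cite{Ban}.

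\begin{lemma}\label{lem:round}
Let $\Gamma$ be optimal for $w$, and let $E$ be the span of $D_w\Gamma$. For every $x\in E$, there are $t\in\R$ and $\xi\in tv+\Z^k$ such that $|w_i\xi_i-x_i|\le\lambda$ for all $i$.
\end{lemma}
\begin{proof}
If $\Gamma$ has rank $1$, take $\xi=D_w^{-1}x$. Otherwise, let $E'$ be the orthogonal complement of $D_wv$ in $E$, and let $P'$ be the orthogonal projection of $\R^k$ onto $E'$. Then $\Lambda=P'D_w\Gamma$ is a lattice that spans $E'$. Let $\Lambda^*\subset E'$ be its dual.

The preimage in $\Gamma$ of a sublattice $\Lambda'\subseteq\Lambda$ is a lattice $\Gamma'$ that contains $v$. As $v$ is primitive, $\det(D_w\Gamma')=|D_wv|\det\Lambda'$, where the zero lattice has determinant $1$. The optimality of $\Gamma$ thus gives $\det\Lambda'\ge\det\Lambda$. By duality, every sublattice $M\subseteq\Lambda^*$ satisfies
\[
\det M\ge\det(\Lambda^*\cap\operatorname{span}M)=\frac{\det(\Lambda\cap M^\perp)}{\det\Lambda}\ge1 .
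\]
So Theorem~\ref{thm:RM} applies to $\Lambda^*$ with $\sigma=10L$. For $y\in E'$, Poisson summation gives
\[
\Theta(y):=\sum_{z\in\Lambda}e^{-\pi|z-y|^2/\sigma^2}
=\frac{\sigma^{\dim E'}}{\det\Lambda}\sum_{m\in\Lambda^*}e^{-\pi\sigma^2|m|^2}\cos(2\pi\langle m,y\rangle).
\]
The last sum lies in $[\frac12,\frac32]$, so any two values of $\Theta$ have ratio at most $3$.

Let $y=P'x$, and choose $z\in\Lambda$ with probability $e^{-\pi|z-y|^2/\sigma^2}/\Theta(y)$. For $u\in E'$, completing the square yields
\[
\mathbb E\,e^{2\pi\langle z-y,u\rangle/\sigma^2}
=e^{\pi|u|^2/\sigma^2}\,\frac{\Theta(y+u)}{\Theta(y)}\le3e^{\pi|u|^2/\sigma^2}.
\]
Take $u=\pm\lambda P'e_i$, so that $|u|\le\lambda$ and $\langle z-y,u\rangle=\pm\lambda(z_i-y_i)$. By Markov's inequality,
\[
\mathbb P\bigl(|z_i-y_i|\ge\lambda\bigr)\le6e^{-\pi\lambda^2/\sigma^2}\le6e^{-L}\le\frac{6}{e^2k}<\frac1k .
\]
Hence some $z\in\Lambda$ satisfies $|z_i-y_i|\le\lambda$ for all $i$. We have $z\in D_w(\Gamma+\R v)$ and $x-y\in\R D_wv$, so $\xi=D_w^{-1}(z+x-y)$ is as required.
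\end{proof}

\section{Avoiding many planks inside a cube}

The next lemma lets us move some runners away from the origin while no runner moves far. As in Bang's solution of the plank problem~\cite{Bang}, the desired point is an extremum of a suitable function. To control all coordinates at once, we use an exponential potential of the kind that is common in discrepancy theory.

\begin{lemma}\label{lem:plank}
Let $P$ be the orthogonal projection onto a subspace $E\subseteq\R^k$. Let $B\subseteq[k]$ be such that $P_{bb}\ge1/L$ for all $b\in B$, and let $y\in\R^B$. Then there is $x\in E$ such that
\[
|x_i|\le K\ \text{ for all }i\in[k],\qquad |x_b-y_b|\ge1\ \text{ for all }b\in B.
\]
\end{lemma}
\begin{proof}
Let $c=15L^2$. For $i\in[k]$ and $z\in\R$, define
\[
f_i(z)=2c\Bigl(\sqrt{c^2+z^2}-c\Bigr)-c\Bigl(\sqrt{1+(z-y_i)^2}-\sqrt{1+y_i^2}\Bigr),
\]
where the subtracted term is omitted if $i\notin B$. The first term is $2c$-Lipschitz and has second derivative at most $2$. The subtracted term is $c$-Lipschitz and has second derivative $c(1+(z-y_i)^2)^{-3/2}$. Both vanish at $0$. Therefore
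\[
f_i(0)=0,\qquad f_i(z)\ge c|z|-2c^2,\qquad|f_i'|\le3c,\qquad f_i''\le2,
\]
and $f_b''(z)\le2-c/3$ whenever $b\in B$ and $|z-y_b|\le1$.

Let $Q$ be the matrix with entries $Q_{ij}=P_{ij}^2$. Its $i$th row has sum $P_{ii}\le1$, so the series $R=\sum_{n\ge0}(Q/2)^n$ converges. The entries of $R$ are nonnegative and $RQ=2(R-I)$. Thus, for all $a,b\in[k]$,
\begin{equation}\label{eq:R}
R_{aa}\ge1,\qquad\sum_iR_{ai}\le2,\qquad\sum_iR_{ai}P_{ib}^2\le2R_{ab}.
\end{equation}
With $T=40c^2$, set
\[
g_a(x)=\sum_{i}R_{ai}f_i(x_i),\qquad\Phi(x)=\sum_{a\in[k]}e^{g_a(x)/T}.
\]
Since $g_a(x)\ge c|x_a|-4c^2$, the function $\Phi$ attains its minimum on $E$ at some point $x$. From $\Phi(x)\le\Phi(0)=k$ we get $g_a(x)\le T\log k$ for all $a$. Hence
\[
|x_a|\le4c+40c\log k\le40cL=K.
\]

Suppose that $|x_b-y_b|<1$ for some $b\in B$. We differentiate at $x$ in the direction $Pe_b\in E$, whose coordinates are the $P_{ib}$. By \eqref{eq:R} and $cP_{bb}^2\ge15$,
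\[
g_a''=\sum_iR_{ai}f_i''(x_i)P_{ib}^2\le4R_{ab}-\frac c3R_{ab}P_{bb}^2\le-R_{ab}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:R},
\[
(g_a')^2\le\Bigl(\sum_iR_{ai}f_i'(x_i)^2\Bigr)\Bigl(\sum_iR_{ai}P_{ib}^2\Bigr)\le36c^2R_{ab}.
\]
It follows that
\[
\Phi''=\frac1T\sum_ae^{g_a/T}\Bigl(g_a''+\frac{(g_a')^2}{T}\Bigr)\le-\frac1{10T}\sum_ae^{g_a/T}R_{ab}<0 ,
\]
which is impossible at a minimum.
\end{proof}

\section{Finding a large set of runners of small cost}

In this section we assume \eqref{eq:hyp} for some $\theta\in[\frac12,1]$, and $v$ is a primitive $k$-tuple with $\kappa(v)\le\theta/(k+1)$. For an integer $s\ge0$, let
\[
N_s=2^sWk .
\]
We first show that few runners can have room to move. The proof is an approximate form of the classical trick of displacing some runners while the others stay in place~\cite{Bienia}. As in~\cite{A}, we use all the smaller cases, since the slack grows with the number of runners removed.

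\begin{lemma}\label{lem:few}
Let $s\ge1$, let $\Gamma$ be optimal for a weight $w$, and let $P$ be the orthogonal projection onto the span $E$ of $D_w\Gamma$. Let $B\subseteq[k]$ be such that
\begin{itemize}
\item $w_a=N_s$ for all $a\notin B$,
\item $W\le w_b<k$ and $P_{bb}\ge1/L$ for all $b\in B$.
\end{itemize}
Then $|B|<2^{-s}k$.
\end{lemma}
\begin{proof}
Suppose that $|B|\ge2^{-s}k$. Then $B$ is nonempty, and in particular $k>W>4$. By \eqref{eq:hyp}, there is a time $t_0$ (arbitrary if $B=[k]$) such that, for all $a\notin B$,
\begin{equation}\label{eq:slack}
\|t_0v_a\|\ge\frac{\theta}{k+1-|B|}\ge\frac\theta{k+1}+\frac{\theta|B|}{k(k+1)}>\frac\theta{k+1}+\frac{2^{-s}}{4k}.
\end{equation}
For $b\in B$, let $\tau_b\in[-\frac12,\frac12]$ be congruent to $t_0v_b$ modulo $1$.

Apply Lemma~\ref{lem:plank} with $y_b=-w_b\tau_b/(2\lambda)$, and multiply the resulting point by $2\lambda$. This gives $x\in E$ with $|x_i|\le2\lambda K$ for all $i$, and $|x_b+w_b\tau_b|\ge2\lambda$ for all $b\in B$. Lemma~\ref{lem:round} then gives $t\in\R$ and $\xi\in tv+\Z^k$ such that
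\[
|\xi_i|\le\frac{3\lambda K}{w_i}=\frac{W}{4w_i}\quad(i\in[k]),\qquad
|\tau_b+\xi_b|\ge\frac\lambda{w_b}>\frac1k\quad(b\in B).
\]

Consider the time $t_0+t$. If $a\notin B$, then $|\xi_a|\le2^{-s}/(4k)$, so \eqref{eq:slack} gives $\|(t_0+t)v_a\|>\theta/(k+1)$. If $b\in B$, then $|\xi_b|\le\frac14$, so $\frac1k<|\tau_b+\xi_b|\le\frac34$. Since $k>4$, we get $\|(t_0+t)v_b\|=\|\tau_b+\xi_b\|>1/k$. Thus $\kappa(v)>\theta/(k+1)$, a contradiction.
\end{proof}

For $A\subseteq[k]$ and $N\ge1$, let $H(A,N)$ be the cost of the weight that equals $N$ on $A$ and $1$ elsewhere. By Lemma~\ref{lem:cost}(a), adding a runner to $A$ increases $H(A,N_s)$ by at most $\log(2^sWk)$. Our main lemma removes the factor $k$ from this logarithm.

\begin{lemma}\label{lem:stage}
Let $s\ge1$ and $A\subseteq[k]$. There is a set $A'$ with $A\subseteq A'\subseteq[k]$ such that $k-|A'|<2^{-s}k$ and
\[
H(A',N_s)\le H(A,N_s)+3(k-|A|)\log(2^sW).
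\]
\end{lemma}
\begin{proof}
For $z\ge1$, let
\[
\varphi(z)=\frac{\log z}{L}+\max\Bigl(0,\log\frac zk\Bigr).
\]
This function is nonnegative and increasing, and
\begin{equation}\label{eq:phi}
\varphi(N_s)=\frac{\log k}L+\Bigl(1+\frac1L\Bigr)\log(2^sW)\le2\log(2^sW).
\end{equation}
Consider the compact set of weights with $w_a=N_s$ for $a\in A$ and $W\le w_b\le N_s$ for $b\notin A$. Choose $w$ in this set that minimizes
\[
F(w)=h(w)-\sum_{b\notin A}\varphi(w_b).
\]
Let $\Gamma$ be optimal for $w$, and let $P$ be the orthogonal projection onto the span of $D_w\Gamma$. Put $A'=\{i:w_i=N_s\}$ and $B=[k]\setminus A'$.

The function $w'\mapsto\log\det(D_{w'}\Gamma)-\sum_{b\notin A}\varphi(w'_b)$ is at least $F$ and agrees with $F$ at $w$, so it is also minimized at $w$. For $b\in B$ we are allowed to increase $w_b$, so the right derivative of this function with respect to $\log w_b$ is nonnegative. By Lemma~\ref{lem:cost}(c), this means that
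\[
P_{bb}\ge\frac1L\ \text{ if }w_b<k,\qquad P_{bb}\ge1+\frac1L\ \text{ if }w_b\ge k .
\]
The second case cannot occur, because $P_{bb}\le1$. Lemma~\ref{lem:few} therefore applies and gives $|B|<2^{-s}k$.

It remains to bound the cost. Let $w^0$ equal $N_s$ on $A$ and $W$ elsewhere. From $F(w)\le F(w^0)$ and Lemma~\ref{lem:cost}(a), we obtain
\begin{align*}
H(A',N_s)\le h(w)&\le h(w^0)+(k-|A|)\varphi(N_s)\\
&\le H(A,N_s)+(k-|A|)\bigl(\log W+\varphi(N_s)\bigr).
\end{align*}
The lemma now follows from \eqref{eq:phi}.
\end{proof}

\section{Proof of the upper bound on the speeds}

We iterate Lemma~\ref{lem:stage} until all the runners are included. The proof ends with a known argument: in a lattice of rank at least $2$, one can make two speeds coincide up to sign (see~\cite{Tao,GK,MSS}).

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $S=\lceil\log_2k\rceil$ and $A_0=\emptyset$. For $s=1,\ldots,S$, let $A_s$ be the set given by Lemma~\ref{lem:stage} for $s$ and $A_{s-1}$. Then $k-|A_{s-1}|\le2^{1-s}k$ at each step. Moreover $k-|A_S|<2^{-S}k\le1$, so $A_S=[k]$.

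Write $H_s=H(A_s,N_s)$, so that $H_0=0$. We have $N_s=N_{s-1}^\gamma$ with
\[
\gamma=1+\frac1{\log_2N_{s-1}}\le1+\frac1S .
\]
Lemma~\ref{lem:cost}(b) gives $H(A_{s-1},N_s)\le(1+1/S)H_{s-1}$, and Lemma~\ref{lem:stage} then gives
\[
H_s\le\Bigl(1+\frac1S\Bigr)H_{s-1}+3k\,2^{1-s}\log(2^sW).
\]
Since $(1+1/S)^S\le e$, it follows that
\begin{equation}\label{eq:total}
H_S\le3ek\sum_{s\ge1}2^{1-s}(s\log2+\log W)=6ek\log(4W)\le17k\log(4W).
\end{equation}

Let $\Gamma$ be optimal for the weight $(N_S,\ldots,N_S)$, whose cost is $H_S$. We claim that $\Gamma$ has rank $1$. Otherwise, take $z\in\Gamma$ not parallel to $v$. The ratios $z_l/v_l$ take at least two values, so we can choose $i$ and $j$ such that $z_i/v_i<z_j/v_j$ and no ratio lies strictly between these two. Put
\[
u=(v_i+v_j)z-(z_i+z_j)v\in\Gamma .
\]
The number $(z_i+z_j)/(v_i+v_j)$ lies strictly between the two chosen ratios, so no entry of $u$ vanishes. Also $u_i=-u_j$. By \eqref{eq:hyp}, there is $t_1$ such that $\|t_1u_l\|\ge\theta/k$ for all $l$. Apply Lemma~\ref{lem:round} to $x=N_St_1u$. Since $N_S\ge Wk^2$, we obtain a time $t$ such that, for all $l$,
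\[
\|tv_l\|\ge\frac\theta k-\frac{\lambda}{N_S}\ge\frac\theta k-\frac1{4k^2}>\frac\theta{k+1}.
\]
This contradicts the assumption on $v$ and proves the claim.

As $v$ is primitive, $\Gamma=\Z v$, and so $H_S=\log(N_S|v|)$. Using \eqref{eq:total} and $4W\le(15L)^{9/2}$, we conclude that
\[
\max_iv_i\le|v|\le(4W)^{17k}\le(15L)^{77k}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} follows, since $\log(15L)/\log\log k$ is bounded for $k\ge3$.

\section{Two consequences}

The method of~\cite{R8} uses a bound on the product of the speeds. Theorem~\ref{thm:general} gives the following one.

\begin{corollary}
Let $k\ge2$, and suppose that the lonely runner conjecture holds for fewer than $k$ speeds. Then every primitive counterexample with $k$ speeds satisfies
\[
\log\prod_{i}v_i\le77k^2\log\bigl(15\log_2(4k)\bigr).
\]
\end{corollary}

The corresponding quantity in \cite[Corollary 3]{R8} is $(2+o(1))k^2\log k$. If a fixed positive proportion of the primes pass the divisibility test of~\cite{R8}, then it is enough to test primes up to $O(k^2\log\log k)$.

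The second consequence needs no assumption on the smaller cases. Let $\theta_k$ be the infimum of $(m+1)\kappa(u)$ over all tuples $u$ of $m$ nonzero integers with $1\le m\le k$. The conjecture says that $\theta_k=1$ for all $k$.

\begin{corollary}
For every $k\ge1$, the infimum $\theta_k$ is attained by a tuple of positive integers that are all at most $(15\log_2(4k))^{77k}$.
\end{corollary}
\begin{proof}
We use induction on $k$. The value $\theta_1=1$ is attained by the single speed $1$. Let $k\ge2$. If $\theta_k=\theta_{k-1}$, we keep the tuple found for $k-1$. Otherwise, $\theta_k$ is the infimum of $(k+1)\kappa(v)$ over the primitive $k$-tuples $v$ with $(k+1)\kappa(v)<\theta_{k-1}$. The union bound gives $\theta_{k-1}\ge\frac12$, so Theorem~\ref{thm:general} applies with $\theta=\theta_{k-1}$. All these tuples thus satisfy the stated bound. There are finitely many of them, so the infimum is attained.
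\end{proof}

\section{Possible further improvement}

We have not optimized the constants $15$ and $77$. With these values, our bound is far weaker than those of~\cite{MSS,A} for every $k$ within reach of a computer. It would be interesting to know whether a careful choice of weights can lower the bound of~\cite{A} for $k=15$.

The factor $\log\log k$ in the exponent comes from $\log W$. The powers of $\log k$ in $W$ have three sources: Theorem~\ref{thm:RM}, the simultaneous control of $k$ coordinates in Lemmas~\ref{lem:round} and~\ref{lem:plank}, and the threshold $1/L$ in Lemma~\ref{lem:stage}. A bound of the form $C^k$ by this method would require avoiding all three.

\end{document}
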